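# A short proof of Bayesian model selection consistency for high-dimensional generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Chae and Martin (2024) showed that a fractional posterior with an empirical Gaussian prior recovers the support of a sparse generalized linear model, Poisson regression included, under a near-optimal beta-min condition. This paper gives a short, self-contained proof. Its tools are Taylor's theorem, concavity, one Chernoff bound and the Laplace transform of the chi-square law. It needs no posterior contraction rate, no pseudo-true parameters and no expansion of a maximum likelihood estimator. A single inequality excludes both overfitted and underfitted models. Several of the original hypotheses are not needed, and the error bound improves.

## 1 Introduction

In a generalized linear model (GLM) with canonical link, the responses $Y_1,\dots,Y_n$ are independent, and $Y_i$ has density or mass function

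$$
y\mapsto\exp\{y\,x_i^\top\theta_0-b(x_i^\top\theta_0)+c(y)\}.
$$

The covariates $x_i\in\mathbb R^p$ are fixed, $p$ may far exceed $n$, and $\theta_0$ has a small support $S_0$. A posterior is model selection consistent if its mass on $S_0$ tends to one.

For Gaussian regression, such results were proved by Castillo et al. (2015) and, with an empirical prior, by Martin et al. (2017). For GLMs, Barber et al. (2016) studied Laplace approximations, Jeong and Ghosal (2021) obtained contraction rates, and Tang and Martin (2024) developed the empirical prior used below. Theorem 5.4 of Lee, Chae and Martin (2024), henceforth LCM, gives consistency for this prior without sub-Gaussian scores. In regular cases it allows $|S_0|^3\log p=o(n)$ and signals of order $(n^{-1}\log p)^{1/2}$.

LCM first prove posterior contraction, in order to isolate the nearly well-specified models. They control the pseudo-true parameter of each such model, and apply the theory of Spokoiny (2012, 2017) to its maximum likelihood estimator (MLE). A Laplace approximation follows. Supersets of $S_0$ and models with false negatives are then treated separately, the latter through a uniform $\ell_\infty$ bound on MLEs.

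The closest later work is that of Li and Lu (2026). They already avoid the $\ell_\infty$ step and cover the untempered posterior, under a slightly weaker growth condition. Their theorem concerns data-independent product slabs, assumes two-sided eigenvalue bounds and states no rate, so it does not contain that of LCM. The proof outlined in their Section 4 combines Gaussian integrals with determinant factors, radial tail bounds, and a separate Schur complement argument for underfitted models.

The proof given here rests on three observations.

1. *The MLE of a wrong model need not be located.* Either it lies in a fixed ball around the truth, or concavity makes the whole likelihood of that model negligible. This replaces the contraction, misspecification and MLE theory.
2. *Under the empirical prior, the quadratic part of the log-likelihood is exactly a scaled chi-square variable.* A pointwise comparison therefore gives the marginal likelihood, with no determinants or truncated Gaussian integrals.
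3. *Every model can be compared with one explicit point*, the projection of the noise onto the true model. Completing the square there accounts for added and omitted variables together.

Some ingredients are borrowed, and are proved again below. The bound on projected scores follows Barber and Drton (2015) and LCM. The deterministic envelope for the prior is LCM's device, and the exact Gaussian factor appears in Martin et al. (2017). Localization by concavity is classical (Hjort and Pollard, 2011), and comparison with an oracle fit is familiar from penalized likelihood (Fan and Lv, 2011).

Sections 2 and 3 describe the model and the posterior. Section 4 states the results, Section 5 gives examples, and Section 6 concludes. The Appendix contains the proofs.

## 2 Setup

### 2.1 Notation

Let $s_0=|S_0|\ge1$. For $S\subseteq[p]$, put

$$
S_+=S\cup S_0,\qquad k_S=|S\setminus S_0|,\qquad m_S=|S_0\setminus S|.
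$$

The design matrix is $X$, and its largest absolute entry is $\|X\|_{\max}$. Its columns in $S$ form $X_S$ and span $V_S\subseteq\mathbb R^n$.

Limits are taken as $n\to\infty$ with $p\to\infty$. Every result is asserted for all sufficiently large $n$. All $o(\cdot)$ terms are deterministic and uniform in $S$.

### 2.2 Generalized linear models

The cumulant function $b$ is finite and strictly convex on $\mathbb R$. Write $\eta=X\theta_0$, $\sigma_i^2=b''(\eta_i)$ and $\sigma_{\max}=\max_i\sigma_i$. Throughout, for a constant $c_b$,

$$
|b'''(t)|\le c_b\,b''(t)\quad\text{whenever }|t-\eta_i|\le\tfrac12\text{ for some }i. \tag{2.1}
$$

This is a local form of self-concordance (Bach, 2010). LCM do not list it among their standing assumptions, but their proof invokes $|b'''|\le b''$ (Lemmas B.3, C.8 and D.1). It is therefore counted here as a hypothesis of their theorem; see also Section 5.

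Give $\mathbb R^n$ the inner product $\langle u,v\rangle=\sum_i\sigma_i^2u_iv_i$, with norm $\|\cdot\|$. Let $P_S$ be the corresponding orthogonal projection onto $V_S$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are unweighted. For $a,u\in\mathbb R^n$, define

$$
\begin{aligned}
B_a(u)&=\sum_i\{b(\eta_i+a_i+u_i)-b(\eta_i+a_i)-b'(\eta_i+a_i)u_i\},\\
Q_a(u)&=\tfrac12\sum_i b''(\eta_i+a_i)u_i^2 .
\end{aligned}
$$

Both are convex in $u$ and vanish at $u=0$. Put $z_i=\{Y_i-b'(\eta_i)\}/\sigma_i^2$. The log-likelihood ratio $\ell(u)$ of the linear predictor $\eta+u$ against $\eta$ satisfies

$$
\ell(u)=\langle z,u\rangle-B_0(u),\qquad \mathbb E\,e^{\ell(u)}=1. \tag{2.2}
$$

### 2.3 Design matrix

Fix a constant $K>1$. Let $\phi\ge0$ be the largest number such that

$$
\|Xh\|^2\ge n\phi^2\|h\|_2^2\quad\text{for all $h$ with at most $(K+1)s_0$ nonzero entries}. \tag{2.3}
$$

Third-order terms are measured by

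$$
\tau=\sup\Big\{\sum_i\sigma_i^2|u_i|^3:\ u\in V_T,\ \|u\|\le1,\ T\supseteq S_0,\ |T|\le Ks_0\Big\}.
$$

## 3 Prior and posterior distributions

### 3.1 The prior

A model has prior mass $\pi_n(S)=w_n(|S|)\binom p{|S|}^{-1}$. Here $w_n$ is a mass function on $\{0,\dots,s_{\max}\}$, with $s_0\le s_{\max}\le\operatorname{rank}(X)$, and

$$
A_1p^{-A_3}\le w_n(s)/w_n(s-1)\le A_2p^{-A_4},\qquad 1\le s\le s_{\max}. \tag{3.1}
$$

Let $\hat\theta_S$ be the MLE in model $S$, and let $\hat F_S=\sum_ib''(x_{i,S}^\top\hat\theta_S)\,x_{i,S}x_{i,S}^\top$. Given $S$, the coefficients have the density $g_S$ of $\mathcal N(\hat\theta_S,(\lambda\hat F_S)^{-1})$, where

$$
p^{-A_5}\le\lambda\le A_6p^{-A_7},\qquad\lambda\le A_4. \tag{3.2}
$$

The constants $A_1,\dots,A_6$ are positive, and $A_7\ge0$. The dependence of $g_S$ on the data is limited by the following assumption, taken from LCM.

**(H1)** There are non-random $\bar\theta_S$, $\bar F_S\succ0$ and $D_n\ge1$, with $\log D_n=o(\log p)$, and an event $\Omega_1$ of probability at least $1-p^{-1}$, with the following property. On $\Omega_1$, for all $|S|\le s_{\max}$, the MLE exists and

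$$
D_n^{-1}\bar F_S\preceq\hat F_S\preceq D_n\bar F_S,\qquad
\|\bar F_S^{1/2}(\hat\theta_S-\bar\theta_S)\|_2^2\le D_n|S|\log p.
$$

### 3.2 The (fractional) posterior

Fix $\alpha\in(0,1]$. The posterior probability of model $S$ is

$$
\pi_\alpha^n(S)\propto\pi_n(S)\,\mathcal M(S),\qquad
\mathcal M(S)=\int e^{\alpha\ell(X_S\theta_S-\eta)}g_S(\theta_S)\,d\theta_S .
$$

If some $g_S$ is undefined, the posterior may be chosen arbitrarily. Write $\hat u_S=X_S\hat\theta_S-\eta\in V_{S_+}$. For the empty model, $\hat u_S=-\eta$ and $\mathcal M(S)=e^{\alpha\ell(-\eta)}$.

## 4 Model selection consistency

Define

$$
M=1000K(1+A_3+A_5)/\alpha,\qquad R^2=Ms_0\log p,\qquad\gamma=(1+\alpha/\lambda)^{-1/2},
$$

$$
\mathscr S=\{S:|S|\le\min(Ks_0,s_{\max})\},\qquad
\mathcal U_S=\{u\in V_{S_+}:\|u\|\le R\}.
$$

By (3.2) and the choice of $M$,

$$
p^{-A_5/2-o(1)}\le\gamma\le p^{-A_7/2+o(1)},\qquad
\gamma^{|S|}\ge e^{-\alpha R^2/12}\quad(S\in\mathscr S). \tag{4.1}
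$$

### 4.1 Laplace approximation

The two lemmas of this subsection are deterministic. They use one assumption on the design.

**(H2)** $\phi>0$, $\ \|X\|_{\max}^2s_0^2\log p=o(n\phi^2)$, and $\tau^2s_0^3\log p=o(1)$.

**Lemma 4.1 (Quadratic approximation).** *Assume (H2). There is a sequence $\varepsilon_n\to0$ such that, for all $S\in\mathscr S$ and $a,u\in\mathcal U_S$, both $B_a(u)$ and $Q_a(u)$ lie in $[0.45\|u\|^2,\,0.55\|u\|^2]$, and*

$$
|B_a(u)-Q_a(u)|\le r_S:=\varepsilon_n(k_S+1)\log p.
$$

**Lemma 4.2 (Marginal likelihood).** *Assume (H2). If $S\in\mathscr S$ and $\|\hat u_S\|\le R$, then*

$$
\tfrac12e^{-r_S}\le\frac{\mathcal M(S)}{\gamma^{|S|}e^{\alpha\ell(\hat u_S)}}\le2e^{r_S}.
$$

*Proofs.* See Appendix A.

### 4.2 Likelihood ratios

Write $P_{S_0}z=X\check h$, with $\check h$ supported on $S_0$. Thus $\theta_0+\check h$ is one Newton step from $\theta_0$ within the true model. Since $\check h$ is linear in the noise, one tail bound controls both its coordinates and the projected scores.

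**Lemma 4.3 (Score bounds).** *Assume (H2). On an event $\Omega_2$ of probability at least $1-3p^{-1}$, for all $S\in\mathscr S$,*

$$
\|P_{S_0}z\|^2\le20s_0\log p,\qquad
\|(P_{S_+}-P_{S_0})z\|^2\le20k_S\log p,\qquad
n\phi^2\|\check h\|_\infty^2\le20\log p.
$$

The next assumption is the beta-min condition.

**(H3)** $n\phi^2\min_{j\in S_0}\theta_{0,j}^2\ge4M\log p$.

**Lemma 4.4 (Dichotomy).** *Assume (H1)–(H3). On $\Omega_1\cap\Omega_2$, the following hold for every $S\in\mathscr S$.*

*(i) If $\|\hat u_S\|>R$, then $\ell(\hat u_S)\le-R^2/4$.*

*(ii) If $\|\hat u_S\|\le R$, then $\ell(\hat u_S)-\ell(\hat u_{S_0})\le(15k_S-Mm_S/6)\log p+2r_S$.*

*Proofs.* See Appendix B.

### 4.3 No supersets and no false negatives

The prior must charge more for a spurious variable than the likelihood can gain from it.

**(H4)** $A_4+A_7/2\ge16\alpha+\log_ps_0+\delta_1$ for a constant $\delta_1>0$.

**Theorem 4.5 (Models of moderate size).** *Assume (H1)–(H4). On $\Omega_1\cap\Omega_2$,*

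$$
\sum_{S\in\mathscr S\setminus\{S_0\}}\pi_\alpha^n(S)\le p^{-1}+p^{-\delta_1}.
$$

**Theorem 4.6 (Selection consistency).** *Assume (H1)–(H4), with $K\ge K_*:=2+(6+A_5)/A_4$. Then*

$$
\mathbb E\,\pi_\alpha^n(S_0)\ge1-6p^{-1}-p^{-\delta_1}.
$$

*Proofs.* See Appendix C.

**Corollary 4.7 (Theorem 5.4 of LCM).** *Under assumptions (A1)–(A7) of LCM, with their beta-min constant $K_{\min}$ sufficiently large,*

$$
\mathbb E\,\pi_\alpha^n(S_0)\ge1-\{4(s_0\log p)^{-1}+25p^{-1}+4p^{-s_0}+3p^{-\delta_1}\}.
$$

*Proof.* See Appendix D, which restates the parts of (A1)–(A7) that are used.

## 5 Examples

Condition (2.1) holds with $c_b=1$ for Gaussian, logistic and Poisson regression. In these models $b'''$ equals $0$, $(1-2b')b''$ and $b''$, respectively.

For any other family with $\sigma_{\max}=O(1)$, condition (2.1) follows from LCM's standing assumption $\sup_{|y|\le1/2}b''(t+y)\le C_{\rm dev}b''(t)$. To see this, let $\xi$ be a centred response with natural parameter $t$. Since $|x|^3\le28\{\cosh(x/2)-1\}$,

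$$
|b'''(t)|=|\mathbb E\,\xi^3|\le28\{e^{C_{\rm dev}b''(t)/8}-1\}.
$$

For the values of $t$ in (2.1), $b''(t)\le C_{\rm dev}\sigma_{\max}^2$ is bounded. The right side is then $O(b''(t))$.

## 6 Discussion

The proof does not use the second half of LCM's (A1), the first display of (A2), the eigenvalue and rate conditions of (A4), or any condition of (A6). It allows $\alpha=1$ at no extra cost. The term $(s_0\log p)^{-1}$ disappears from the error bound because Lemma 4.2 bounds the evidence from below directly, without Chebyshev's inequality. The cubic growth condition enters only in Lemma 4.1. The numerical constants have not been optimized.

## Appendix A. Laplace approximation

**Proof of Lemma 4.1.** Write $u\in\mathcal U_S$ as $Xh$, with $h$ supported on $S_+$. By Cauchy–Schwarz, (2.3) and (H2),

$$
\|u\|_\infty\le\|X\|_{\max}|S_+|^{1/2}\|h\|_2\le\rho:=\|X\|_{\max}R\,\Big\{\frac{(K+1)s_0}{n\phi^2}\Big\}^{1/2}=o(1).
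$$

The same bound holds for $a$. By (2.1), $\log b''$ is $c_b$-Lipschitz on $[\eta_i-\frac12,\eta_i+\frac12]$. Hence $b''(\eta_i+t)/\sigma_i^2\in[0.9,1.1]$ for $|t|\le2\rho$, and Taylor's theorem at second order gives the first claim. At third order it gives

$$
|B_a(u)-Q_a(u)|\le c_b\sum_i\sigma_i^2|u_i|^3.
$$

If $|S_+|\le Ks_0$, the sum is at most $\tau R^3=o(\log p)$. Otherwise $k_S>(K-1)s_0$, and the sum is at most $\rho R^2=o(k_S\log p)$. ∎

**Proof of Lemma 4.2.** Fix the data and put $a=\hat u_S\in\mathcal U_S$. Draw $\theta_S$ from $g_S$, write $\mathbb E_g$ for expectation over this draw, and set $U=X_S(\theta_S-\hat\theta_S)$. The likelihood equations give $\ell(a+U)=\ell(a)-B_a(U)$. The definition of $g_S$ gives $2\lambda Q_a(U)\sim\chi^2_{|S|}$. Therefore

$$
\Psi:=\mathcal M(S)e^{-\alpha\ell(a)}=\mathbb E_g\,e^{-\alpha B_a(U)},\qquad
\gamma^{|S|}=\mathbb E_g\,e^{-\alpha Q_a(U)}.
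$$

If $\|U\|\le R$, then $|B_a(U)-Q_a(U)|\le r_S$. If $\|U\|>R$, then both $B_a(U)$ and $Q_a(U)$ are at least $0.45R^2$, by convexity and Lemma 4.1 applied to $RU/\|U\|$. In either case,

$$
e^{-\alpha B_a(U)}\le e^{r_S}e^{-\alpha Q_a(U)}+e^{-0.45\alpha R^2},
$$

and the same holds with $B_a$ and $Q_a$ interchanged. By (4.1), the last term is at most $\gamma^{|S|}/2$. Taking expectations gives $\Psi\le2e^{r_S}\gamma^{|S|}$ and $\gamma^{|S|}\le2e^{r_S}\Psi$. ∎

## Appendix B. Likelihood ratios

**Proof of Lemma 4.3.** Let $S\in\mathscr S$, and let $W\subseteq V_{S_+}$ be a subspace of dimension $d$, with $1\le d\le Ks_0$. Put $t=(5d\log p)^{1/2}\le R$. For a unit vector $u\in W$, (2.2) and Lemma 4.1 give

$$
\mathbb P(\langle z,u\rangle>t)\le e^{-t^2+B_0(tu)}\le e^{-0.45t^2}=p^{-2.25d}.
$$

The unit sphere of $W$ has a $\frac12$-net with at most $5^d$ points (Vershynin, 2018, Corollary 4.2.13). The norm of the projection $z_W$ of $z$ onto $W$ is at most twice the maximum of $\langle z,u\rangle$ over this net. Thus

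$$
\mathbb P(\|z_W\|^2>20d\log p)\le5^dp^{-2.25d}\le p^{-2d}.
$$

The three claims follow by applying this bound to the following spaces.

- The space $V_{S_0}$.
- The spaces $V_{S_+}\cap V_{S_0}^\perp$, of dimension $k_S$. There are at most $p^k$ of them with $k_S=k\ge1$.
- The lines spanned by $f_j$, $j\in S_0$, where $f_j\in V_{S_0}$ is defined by $\langle f_j,Xh\rangle=h_j$ for all $h$ supported on $S_0$. Here $\check h_j=\langle f_j,z\rangle$, and $\|f_j\|^2\le(n\phi^2)^{-1}$ by (2.3).

The total failure probability is at most $p^{-2}+\sum_{k\ge1}p^{-k}+s_0p^{-2}\le3p^{-1}$. ∎

**Proof of Lemma 4.4.** By Lemma 4.3, $\|P_{S_+}z\|^2\le20(s_0+k_S)\log p\le R^2/25$.

(i) For $u\in V_{S_+}$ with $\|u\|=R$, Lemma 4.1 gives

$$
\ell(u)\le R^2/5-0.45R^2=-R^2/4.
$$

Since $\ell$ is concave and $\ell(0)=0$, we have $\ell(tu)\le t\ell(u)\le-R^2/4$ for all $t\ge1$.

(ii) Put $u=\hat u_S$ and $v=P_{S_0}z$. Both lie in $\mathcal U_S$, and $\ell(\hat u_{S_0})\ge\ell(v)$ because $\eta+v\in V_{S_0}$. Use Lemma 4.1 to replace $B_0$ by $Q_0=\frac12\|\cdot\|^2$, and complete the square:

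$$
\begin{aligned}
\ell(u)-\ell(v)&\le\langle z-v,\,u-v\rangle-\tfrac12\|u-v\|^2+2r_S\\
&\le\tfrac34\|(P_{S_+}-P_{S_0})z\|^2-\tfrac16\|u-v\|^2+2r_S .
\end{aligned}
$$

The second line uses $u-v\in V_{S_+}$ and $xy\le\frac34x^2+\frac13y^2$. Its first term is at most $15k_S\log p$.

For the second term, $u-v=Xh$, where $h$ is supported on $S_+$ and $h_j=-(\theta_{0,j}+\check h_j)$ for $j\in S_0\setminus S$. By (2.3), (H3) and Lemma 4.3,

$$
\|u-v\|^2\ge n\phi^2\sum_{j\in S_0\setminus S}(\theta_{0,j}+\check h_j)^2
\ge(2\sqrt M-\sqrt{20})^2\,m_S\log p\ge Mm_S\log p. \qquad∎
$$

## Appendix C. Model selection consistency

**Proof of Theorem 4.5.** Work on $\Omega_1\cap\Omega_2$. Since $\ell(\hat u_{S_0})\ge\ell(0)=0$, Lemma 4.4(i) forces $\|\hat u_{S_0}\|\le R$. Lemma 4.2 then gives

$$
\mathcal M(S_0)\ge p^{-o(1)}\gamma^{s_0}e^{\alpha\ell(\hat u_{S_0})}\ge p^{-o(1)}\gamma^{s_0}. \tag{C.1}
$$

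Let $S\in\mathscr S\setminus\{S_0\}$, and write $k=k_S$ and $m=m_S$, so that $k+m\ge1$. We claim that

$$
\frac{\mathcal M(S)}{\mathcal M(S_0)}\le\big(\gamma\,p^{15\alpha+o(1)}\big)^k\,\big(\gamma^{-1}p^{-\alpha M/6+o(1)}\big)^m. \tag{C.2}
$$

If $\|\hat u_S\|\le R$, this follows from (C.1) and Lemmas 4.2 and 4.4(ii), since $r_S=o\{(k+m)\log p\}$. If $\|\hat u_S\|>R$, use the fact that $g_S$ is a probability density. Lemma 4.4(i), (4.1) and $m\le s_0$ give

$$
\mathcal M(S)\le e^{\alpha\ell(\hat u_S)}\le e^{-\alpha R^2/12}\,e^{-\alpha R^2/6}\le\gamma^{|S|}p^{-\alpha Mm/6},
$$

and (C.2) again follows from (C.1).

It remains to sum over models. Those with given $(k,m)$ have size $s=s_0+k-m\le Ks_0$. Their total prior mass, divided by $\pi_n(S_0)$, is

$$
\frac{w_n(s)}{w_n(s_0)}\,\frac{\binom p{s_0}\binom{s_0}m\binom{p-s_0}k}{\binom ps}
=\frac{w_n(s)}{w_n(s_0)}\binom sk\binom{p-s}m
\le\big(A_2Ks_0\,p^{-A_4}\big)^k\big(A_1^{-1}p^{A_3+1}\big)^m.
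$$

The inequality applies (3.1) for $m$ steps down and then $k$ steps up. Multiplying by (C.2) bounds the posterior mass of these models by $x^ky^m$. By (4.1), (H4) and the choice of $M$, we may take

$$
x=s_0\,p^{15\alpha-A_4-A_7/2+o(1)}=o(p^{-\delta_1}),\qquad
y=p^{1+A_3+A_5/2-\alpha M/6+o(1)}=o(p^{-1}).
$$

Hence

$$
\sum_{(k,m)\ne(0,0)}x^ky^m=\frac1{(1-x)(1-y)}-1\le p^{-\delta_1}+p^{-1}. \qquad∎
$$

**Proof of Theorem 4.6.** Only models of size $s>Ks_0$ remain. On $\Omega_1$, we have $\det\hat F_S\le D_n^s\det\bar F_S$ and

$$
\|\hat F_S^{1/2}(\theta_S-\hat\theta_S)\|_2^2\ge(2D_n)^{-1}\|\bar F_S^{1/2}(\theta_S-\bar\theta_S)\|_2^2-s\log p.
$$

It follows that $g_S\le(\sqrt2D_np^{\lambda/2})^s\,\bar g_S$, where $\bar g_S$ is the non-random density of $\mathcal N(\bar\theta_S,2D_n(\lambda\bar F_S)^{-1})$. By (2.2) and Jensen's inequality, $\mathbb E\,e^{\alpha\ell(u)}\le1$ for every $u$. Fubini's theorem and $\lambda\le A_4$ now give

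$$
\mathbb E\{\mathbf 1_{\Omega_1}\mathcal M(S)\}\le p^{(A_4/2+o(1))s}.
$$

On $\Omega_1\cap\Omega_2$, (C.1) and (4.1) give $\pi_n(S_0)\mathcal M(S_0)\ge w_n(s_0)\,p^{-(1+A_5/2+o(1))s_0}$. Using (3.1) and then $K\ge K_*$,

$$
\begin{aligned}
\mathbb E\Big\{\mathbf 1_{\Omega_1\cap\Omega_2}\sum_{|S|>Ks_0}\pi_\alpha^n(S)\Big\}
&\le p^{(1+A_5/2+o(1))s_0}\sum_{s>Ks_0}(A_2p^{-A_4})^{s-s_0}\,p^{(A_4/2+o(1))s}\\
&\le p^{(1+A_5/2+A_4-KA_4/2+o(1))s_0}\le p^{-(2-o(1))s_0}\le p^{-1}.
\end{aligned}
$$

Adding the bound of Theorem 4.5 and $\mathbb P\{(\Omega_1\cap\Omega_2)^c\}\le4p^{-1}$ completes the proof. ∎

## Appendix D. The original assumptions

**Proof of Corollary 4.7.** Take $K$ to be the dimension constant $K_{\rm dim}$ in terms of which LCM state their assumptions. Then $\phi$ is their $\phi_2(\widetilde s_n;\mathbf W_0)$.

*The prior.* The first half of (A1) and the conditions on $D_n$ and $\lambda$ in (A2) give (H1) and (3.2). Assumption (A5) requires $A_4+A_7/2>16\alpha C_{\rm dev}+\log_ps_0+\delta_1$ with $C_{\rm dev}\ge1$, which gives (H4).

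*The design.* Assumption (A3) gives the first two parts of (H2). Assumptions (A4) and (A5) include

$$
\sum_i|x_{i,T}^\top h|^3\le K_{\rm cubic}\,n\|h\|_2^3,\qquad
(s_0^3\log p)^{1/2}\min\Big\{\zeta,\ \frac{\sigma_{\max}^2}{\phi^3\sqrt n}\Big\}=o(1).
$$

Here $K_{\rm cubic}$ is a constant, and $\zeta$ is the largest value of $\|u\|_\infty/\|u\|$ over $T$ and nonzero $u\in V_T$. In both conditions, $T$ ranges over a class containing every $T\supseteq S_0$ with $|T|\le Ks_0$.

For such $T$ and $u\in V_T$ with $\|u\|\le1$, the sum $\sum_i\sigma_i^2|u_i|^3$ is at most $\zeta$. By (2.3), it is also at most $K_{\rm cubic}\sigma_{\max}^2/(\phi^3\sqrt n)$. Hence $\tau^2s_0^3\log p=o(1)$, which completes (H2).

*The signal.* For two positive sequences $\nu_n,\kappa_n$ and a constant $c_0>0$, assumption (A7) states that

$$
\min_{j\in S_0}|\theta_{0,j}|\ge K_{\min}\min\Big\{\nu_n\kappa_n,\ \frac{\sqrt{s_0}}\phi\Big\}\sqrt{\frac{\log p}n},
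\qquad\nu_n\kappa_n\phi\ge c_0.
$$

This gives (H3) once $K_{\min}\ge2\sqrt M/\min(c_0,1)$.

*The constant $K_{\rm dim}$.* The value chosen in LCM's Appendix C is at least $(12+2A_3+A_5)/A_4$. This exceeds $K_*$, because (3.1) and $p\to\infty$ force $A_3\ge A_4$. Theorem 4.6 therefore applies, and its bound implies the stated one. ∎

**Remark.** The corollary does not depend on this particular value of $K_{\rm dim}$. One may instead read it as any constant greater than one for which models larger than $K_{\rm dim}s_0$ have expected posterior mass at most $(s_0\log p)^{-1}+2p^{-1}+p^{-s_0}$. Theorem 4.5 holds for every $K>1$, so the stated bound follows in that case too.
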